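\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\reg}{^\times}
\newcommand{\Nz}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bF}{\mathbf F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\menge}[2]{\left\{ #1 : #2 \right\}}

\begin{document}

\title{Rigidity for semigroup C*-algebras of $ax+b$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the left semigroup C*-algebra of the $ax+b$-semigroup over an integral domain, together with its canonical commutative subalgebra, determines the domain up to isomorphism. The only assumption is that the domain is not a field. The main tool is a superrigidity theorem for continuous cocycles which holds in every characteristic and every dimension. For Krull rings and for domains containing an infinite field, we also find all isomorphisms between the associated topological full groups. In contrast, all affine varieties of positive dimension over $\Qz$ give rise to one and the same C*-algebra.
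\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

Let $R$ be an integral domain and $R\reg = R \setminus \{0\}$. The left regular representation of the $ax+b$-semigroup $R \rtimes R\reg$ generates a C*-algebra $C^*_\lambda(R \rtimes R\reg)$, which comes with a canonical commutative subalgebra $D_\lambda(R \rtimes R\reg)$. Cuntz, Deninger and Laca \cite{CDL} studied these algebras for rings of algebraic integers. Li \cite{Li} developed the theory for general domains, with results on K-theory, primitive ideals and pure infiniteness for large classes of rings.

A basic problem is to decide how much of the ring survives this construction. For rings of algebraic integers, Li recovered the zeta function and the class group from the pair $(C^*_\lambda, D_\lambda)$ and asked whether the number field is determined \cite{LiK2}; see also \cite{LiK1}. Bruce and Li \cite{BL} proved that it is. Their method starts from the odometer $R \curvearrowright \varprojlim R/aR$. It needs the quotients $R/aR$ to be finite and the additive group of $R$ to be torsion-free of finite rank, and what it reconstructs is $\Qz \otimes R$. Thus it does not reach positive characteristic or higher dimension, and it does not separate the orders in a given number field.

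We solve the problem for all integral domains. Fields are left aside, since for them $D_\lambda$ consists of scalars.

\begin{theorem}
\label{main}
Let $R$ and $S$ be integral domains which are not fields. The following are equivalent:
\begin{enumerate}
\item[(i)] $R$ and $S$ are isomorphic rings.
\item[(ii)] There is an isomorphism $C^*_\lambda(R \rtimes R\reg) \to C^*_\lambda(S \rtimes S\reg)$ which maps $D_\lambda(R \rtimes R\reg)$ onto $D_\lambda(S \rtimes S\reg)$.
\item[(iii)] There is an isomorphism $C^*_\lambda(R \rtimes R\reg) \otimes \cK \to C^*_\lambda(S \rtimes S\reg) \otimes \cK$ which maps $D_\lambda(R \rtimes R\reg) \otimes c_0$ onto $D_\lambda(S \rtimes S\reg) \otimes c_0$.
\end{enumerate}
\end{theorem}

The rings need not be noetherian, integrally closed or countable, and they need not satisfy the independence condition of \cite{Li}. Our second theorem shows that the subalgebra is indispensable.

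\begin{theorem}
\label{main-K}
There is a unital Kirchberg algebra $\mathcal A$ such that $C^*_\lambda(R \rtimes R\reg) \cong \mathcal A$ for every finitely generated $\Qz$-algebra $R$ which is an integral domain but not a field. For these rings, $D_\lambda(R \rtimes R\reg)$ is a Cartan subalgebra.
\end{theorem}

So every irreducible affine variety of positive dimension over $\Qz$, singular or not, defines a conjugacy class of Cartan subalgebras in the single algebra $\mathcal A$, and this class is a complete invariant of the variety.

Thirdly, we consider the ring C*-algebra $\fA[R]$ with its Cartan subalgebra $\fD[R]$, and the corresponding topological full group $\bF(R)$. This is the group of piecewise affine permutations of $R$ (see \S~\ref{sec-full}). For the two main classes of rings treated in \cite{Li}, we describe all isomorphisms between these groups.

\begin{theorem}
\label{main-full}
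Let $R$ and $S$ be integral domains which are not fields. Assume that each of them is a Krull ring or contains an infinite field. The following are equivalent:
\begin{enumerate}
\item[(i)] $R \cong S$.
\item[(ii)] $(\fA[R],\fD[R]) \cong (\fA[S],\fD[S])$.
\item[(iii)] $\bF(R) \cong \bF(S)$ as abstract groups.
\item[(iv)] The commutator subgroups of $\bF(R)$ and $\bF(S)$ are isomorphic.
\end{enumerate}
Every isomorphism in (iii) or (iv) is conjugation by a bijection $\gamma \circ \sigma: R \to S$, for a unique ring isomorphism $\sigma$ and a unique $\gamma \in \bF(S)$. The same holds for the restriction to $\fD[R]$ of every isomorphism in (ii). In particular, $\Out(\bF(R)) \cong \Aut(R)$.

For arbitrary domains which are not fields, each of (ii), (iii), (iv) implies that the quotient fields are isomorphic.
\end{theorem}

For rings of algebraic integers, the equivalence of (i)--(iv) is due to Bruce and Li \cite{BL}. Bruce and Takeishi \cite{BT} have used the methods of \cite{BL} in their realization of all countable groups as outer automorphism groups of topological full groups. Theorem~\ref{main-full} applies, for instance, to every noetherian normal domain and to the coordinate ring of every complex affine variety of positive dimension.

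Theorems~\ref{main} and \ref{main-full} rest on a cocycle superrigidity theorem. Let $Q$ be the quotient field of $R$. Let $X$ be the spectrum of the sub-C*-algebra of $\ell^\infty(Q)$ generated by the characteristic functions of the sets $b+aR$, where $b \in Q$ and $a \in Q\reg$. For a ring of algebraic integers, $X$ is the space of finite adeles. The group $G = Q \rtimes Q\reg$ acts on $X$. For $U \subseteq X$ we write $\cG_U = \menge{(g,\chi) \in G \times U}{g\chi \in U}$. A \emph{continuous cocycle} is a map $c$ from $\cG_U$ to a group which is locally constant in $\chi$ and satisfies $c(g_1g_2,\chi) = c(g_1,g_2\chi)c(g_2,\chi)$. We call $c$ \emph{faithful} if $c(g,\chi) \neq 1$ whenever $g \neq 1$.

\begin{theorem}
\label{main-cocycle}
Let $R$ be an integral domain which is not a field, $U \subseteq X$ a non-empty open set, and $F$ any field. For every faithful continuous cocycle $c: \cG_U \to F \rtimes F\reg$, there are a unique field embedding $\sigma: Q \to F$ and a unique locally constant map $W: U \to F \rtimes F\reg$ such that
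$$
  c(g,\chi) = W(g\chi) \, \sigma(g) \, W(\chi)^{-1} \quad \text{for all } (g,\chi) \in \cG_U.
$$
Here $\sigma(b,a) = (\sigma(b),\sigma(a))$.
\end{theorem}

Here are the ideas behind the proofs. As in \cite{BL}, we pass from an isomorphism of pairs to a faithful cocycle with values in an affine group. In our generality there is no odometer to work with. Instead, we use that $c(g,\cdot)$ takes only finitely many values on a compact set, whereas multiplication by a non-unit has infinite order and preserves compact neighbourhoods of $0$. This is used twice. It first shows that the translation part of the cocycle is a multiplicative function. Applied to the identity $(1+ay)(1+by) = 1+y(a+b+aby)$, it then shows that this function is additive. This gives the quotient field. The ring itself is in general not visible on $X$. We find it by testing which sequences of translations return to certain points lying close to $X$ in the spectrum of $D_\lambda$.

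After the preliminaries in \S~\ref{sec-pre}, we prove Theorem~\ref{main-cocycle} in \S~\ref{sec-cocycle}. The quotient field is reconstructed in \S~\ref{sec-field} and the ring in \S~\ref{sec-ring}, which completes the proof of Theorem~\ref{main}. Theorem~\ref{main-full} is proven in \S~\ref{sec-full} and Theorem~\ref{main-K} in \S~\ref{sec-K}. The example in \S~\ref{sec-example} shows that Theorem~\ref{main-full}, unlike Theorem~\ref{main}, needs a hypothesis on the rings.

\section{Preliminaries}
\label{sec-pre}

\subsection{The dynamical system}
\label{sec-dyn}

Throughout, $R$ is an integral domain which is not a field, $Q$ is its quotient field, $P = R \rtimes R\reg$ and $G = Q \rtimes Q\reg$. The group $G$ acts on $Q$ by $(b,a)x = b+ax$, and we call $a$ the \emph{linear part} of $(b,a)$. We write $t_b = (b,1)$ and $m_a = (0,a)$, also over other fields. The stabilizer of $x \in Q$ is denoted by $G_x$.

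A \emph{ball} is a set $B = b+aR$ with $(b,a) \in G$. We put $T(B) = B-B = aR$. Let $\cB$ be the set of balls. The group $G$ acts transitively on $\cB$, and it acts on the power set $2^{\cB}$, which carries the product topology. For $B \in \cB$ and $x \in Q$, let
$$
  \chi_B = \menge{B' \in \cB}{B \subseteq B'}, \qquad \chi_x = \menge{B' \in \cB}{x \in B'}.
$$
Let $\Omega_\infty$ be the set of non-empty elements of the closure of $\menge{\chi_B}{B \in \cB}$. Let $X$ be the intersection of $\Omega_\infty$ with the closure of $\menge{\chi_x}{x \in Q}$. Finally, put
$$
  [B] = \menge{\chi \in \Omega_\infty}{B \in \chi}, \qquad \Omega = [R], \qquad Y = \Omega \cap X.
$$

\begin{lemma}
\label{basic}
\begin{enumerate}
\item[(a)] The sets $[B]$ are compact and open, they cover $\Omega_\infty$, and $g[B] = [gB]$. If $B_1 \subseteq B_2$, then $[B_1] \subseteq [B_2]$. If $B_1 \cap B_2 = \emptyset$, then $[B_1] \cap [B_2] = \emptyset$.
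\item[(b)] The map $x \mapsto \chi_x$ is an equivariant injection $Q \to X$. The sets $[x+dR]$, $d \in R\reg$, form a neighbourhood basis of $\chi_x$ in $\Omega_\infty$. The only point of $\Omega_\infty$ fixed by $G_x$ is $\chi_x$.
\item[(c)] An open subset of $\Omega_\infty$ which meets $X$ contains some $[B]$ and meets every $G$-orbit in $\Omega_\infty$.
\item[(d)] $X$ has no isolated points. Two elements of $G$ which agree on a non-empty open subset of $X$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence of (a) is clear. The other two express closed conditions on $\chi$ which hold for all $\chi_B$.

Given balls $B_1, \dotsc, B_n$, choose $d \in R\reg$ lying in every $T(B_i)$. Each $B_i$ contains $x+dR$ or is disjoint from it. By (a), every $\chi \in [x+dR]$ contains exactly the same $B_i$ as $\chi_x$. Hence $\chi_x \in \Omega_\infty$, and the sets $[x+dR]$ form a neighbourhood basis. If $x \neq y$ and $u \in R\reg$ is not a unit, then $y \notin x+(y-x)uR$, so $\chi_x \neq \chi_y$. Suppose that $G_x$ fixes $\chi$, and take $B \in \chi$. For every $d \in R\reg$, some element of $G_x$ maps $B$ into $x+dR$. So $\chi \in [x+dR]$ for all $d$, and $\chi = \chi_x$. This proves (b).

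An open set which meets $X$ contains some $\chi_x$, hence some $[B]$. The translates of $[B]$ cover $\Omega_\infty$, which gives (c). For (d), note that $[B]$ contains the infinitely many points $\chi_x$, $x \in B$, and that an affine map is determined by two of its values.
\end{proof}

From now on we identify $x$ with $\chi_x$. Then $Q$ is a dense subset of $X$ and $[B] \cap Q = B$. In particular, $X$ is the space from the introduction.

\subsection{Semigroup C*-algebras and ring C*-algebras}
\label{sec-alg}

By definition, $C^*_\lambda(P)$ is generated by the isometries $\lambda(p): \varepsilon_q \mapsto \varepsilon_{pq}$ of $\ell^2 P$. The subalgebra $D_\lambda(P)$ is generated by the characteristic functions of the sets $gP \cap P$, $g \in G$. We use the crossed product description from \cite[\S~2]{Li}:
\begin{equation}
\label{corner}
  C^*_\lambda(P) = 1_\Omega \big( C_0(\Omega_\infty) \rtimes_r G \big) 1_\Omega, \qquad D_\lambda(P) = C(\Omega).
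\end{equation}
Countability plays no role here, as the following argument shows. The regular representation of the crossed product on $\ell^2 G$ attached to the point $\chi_R$ is faithful, because the orbit of $\chi_R$ is dense. It sends $1_{[gR]}$ to the characteristic function of $gP$. Let $\lambda_g$ be the canonical unitaries. The corner is generated by the elements $1_\Omega \lambda_g 1_\Omega$. Every $g \in G$ has the form $p^{-1}q$ with $p,q \in P$, and then $1_\Omega \lambda_g 1_\Omega = \lambda(p)^*\lambda(q)$.

The (reduced) ring C*-algebra $\fA[R]$ of \cite{LiRing} is generated by the isometries $\varepsilon_x \mapsto \varepsilon_{px}$, $p \in P$, of $\ell^2 R$. The subalgebra $\fD[R]$ is generated by the characteristic functions of the sets $B \cap R$, $B \in \cB$. The amenable group $G$ acts minimally and topologically freely on $X$ by Lemma~\ref{basic}. So $C_0(X) \rtimes G = C_0(X) \rtimes_r G$ is simple \cite{AS} and acts faithfully on $\ell^2 Q$. The same computation as above gives
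\begin{equation}
\label{corner2}
  \fA[R] = 1_Y \big( C_0(X) \rtimes_r G \big) 1_Y, \qquad \fD[R] = C(Y).
\end{equation}
Thus $\fA[R]$ is a quotient of $C^*_\lambda(P)$, and $\fD[R]$ is a Cartan subalgebra in the sense of \cite{Ren}.

\subsection{Continuous orbit equivalence}

Let $S$ be a second integral domain which is not a field. The objects attached to $S$ are denoted by $Q'$, $G'$, $\Omega'_\infty$, $X'$ and so on. The following is a local version of the notion studied in \cite{LiCOE}.

\begin{definition}
\label{def-coe}
Let $U$ and $V$ be non-empty open subsets either of $\Omega_\infty$ and $\Omega'_\infty$, or of $X$ and $X'$. A homeomorphism $\varphi: U \to V$ is a continuous orbit equivalence if both $\varphi$ and, with the roles exchanged, $\varphi^{-1}$ have the following property: For all $g \in G$ and $\chi \in U \cap g^{-1}U$, there is $h \in G'$ such that $\varphi(g\xi) = h\varphi(\xi)$ for all $\xi$ near $\chi$.
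\end{definition}

This property is preserved when we restrict to a non-empty open subset or compose with elements of $G$ and $G'$.

The next lemma is the usual argument with normalizers \cite{Ren}. We include the proof because $D_\lambda(P)$ need not be maximal abelian. For example, if $R = \Zz_{(p)}$, then $\chi_R$ is an isolated point with non-trivial stabilizer.

\begin{lemma}
\label{iso-coe}
In either case of Definition~\ref{def-coe}, let $U$ and $V$ be compact open. Let $\Psi$ be an isomorphism between the corners of the two reduced crossed products defined by $1_U$ and $1_V$, with $\Psi(C(U)) = C(V)$. Then the homeomorphism $\varphi: U \to V$ given by $\Psi(f) = f \circ \varphi^{-1}$ is a continuous orbit equivalence.
\end{lemma}

\begin{proof}
Let $E$ be the canonical conditional expectation of the second crossed product. For an element $v$ of that algebra and $h \in G'$, put $v_h = E(\lambda_h^* v)$. These are continuous functions, and for $f \in C(V)$, extended by zero,
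$$
  (fv)_h(\eta) = f(h\eta)v_h(\eta), \qquad (vf)_h(\eta) = v_h(\eta)f(\eta), \qquad E(v^*v)(\eta) = \sum_h |v_h(\eta)|^2.
$$
Fix $g \in G$ and $\chi \in K = U \cap g^{-1}U$, and let $v = \Psi(\lambda_g 1_K)$. Since $v^*v = 1_{\varphi(K)}$, there is $h \in G'$ such that $v_h(\varphi(\xi)) \neq 0$ for $\xi = \chi$, and hence for all $\xi$ near $\chi$. For $f \in C(V)$ we have $fv = vf_1$, where $f_1(\varphi(\xi)) = f(\varphi(g\xi))$ for $\xi \in K$. Comparing the coefficients at $h$, we get $f(h\varphi(\xi)) = f(\varphi(g\xi))$ whenever $v_h(\varphi(\xi)) \neq 0$. As $f$ is arbitrary, $h\varphi(\xi) = \varphi(g\xi)$ for these $\xi$. The same argument applies to $\Psi^{-1}$.
\end{proof}

\begin{lemma}
\label{boundary}
Let $\varphi: U \to V$ be a continuous orbit equivalence between open subsets of $\Omega_\infty$ and $\Omega'_\infty$ which meet $X$ and $X'$, respectively. Then $\varphi$ restricts to a continuous orbit equivalence $U \cap X \to V \cap X'$.
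\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(c), $U \cap X$ is the smallest non-empty closed subset $C$ of $U$ with $GC \cap U = C$. The analogous description holds for $V \cap X'$, and $\varphi(G\chi \cap U) = G'\varphi(\chi) \cap V$ for all $\chi \in U$.
\end{proof}

\section{Cocycle superrigidity}
\label{sec-cocycle}

Let $U$, $F$ and $c$ be as in Theorem~\ref{main-cocycle}, and put $H = F \rtimes F\reg$. We need one fact about $H$.

\begin{lemma}
\label{centralizer}
Let $h \in H$ have infinite order, and let $Z$ be its centralizer. Then $Z$ is the group of translations or the stabilizer of a point of $F$. If $z \in H$ and $\menge{h^k z h^{-k}}{k \geq 0}$ is finite, then $z \in Z$.
\end{lemma}

\begin{proof}
The centralizer of a non-trivial translation is the group of translations. Any other non-trivial element has a unique fixed point, and its centralizer is the stabilizer of that point. It follows that $h^k$ has centralizer $Z$ for every $k \geq 1$. An element $z$ as in the statement commutes with one of these powers.
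\end{proof}

The heart of the matter is the local form of the theorem.

\begin{proposition}
\label{local}
There are a non-empty open set $U_0 \subseteq U$, a field embedding $\sigma: Q \to F$ and $w \in H$ such that $c(g,\chi) = w\sigma(g)w^{-1}$ for all $(g,\chi) \in \cG_{U_0}$.
\end{proposition}

\begin{proof}
The assertion is not affected if we conjugate $c$ by an element of $H$. Neither is it affected if we replace $c$ by the cocycle $(g,\chi) \mapsto c(g_0gg_0^{-1},g_0\chi)$ on $\cG_{g_0^{-1}U}$, for some $g_0 \in G$.

Fix a non-unit $u \in R\reg$. Taking for $g_0$ a translation, we arrange that $0 \in U$. By Lemma~\ref{basic}(b), there is $d \in R\reg$ such that $[dR] \cap X \subseteq U$ and $c(m_u,\cdot)$ is constant on $[dR] \cap X$. Now we take $g_0 = m_d$, which commutes with $m_u$. So we may assume that
$$
  Y \subseteq U \quad \text{and} \quad c(m_u,\chi) = h \ \text{ for all } \chi \in Y,
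$$
for some $h \in H$. As $Y$ is compact, $c(p,\cdot)$ takes finitely many values on $R \subseteq Y$ for each $p \in P$.

Put $\Lambda(a) = c(m_a,0)$ for $a \in Q\reg$, and $\Phi(x) = c(t_x,0)$ for $x \in R$. Since $c$ is faithful, $\Lambda$ is an injective homomorphism. In particular, $h = \Lambda(u)$ has infinite order. Let $Z$ be its centralizer. It contains $\Lambda(Q\reg)$. The relations $m_at_x = t_{ax}m_a$ and $t_bt_x = t_{x+b}$ give
\begin{equation}
\label{cPhi}
  c(m_a,x) = \Phi(ax)\Lambda(a)\Phi(x)^{-1}, \qquad c(t_b,x) = \Phi(x+b)\Phi(x)^{-1}
\end{equation}
for $a \in R\reg$ and $b,x \in R$. Define $\theta: R \to F\reg$ and $\psi: R \to F$ by
$$
  \Phi(x)^{-1}z = \theta(x)z - \psi(x) \qquad (z \in F).
$$
We say that a statement holds \emph{for small $x$} if it holds for all $x$ in some non-zero ideal of $R$. Finitely many such statements hold simultaneously for small $x$. For fixed $a$ and $b$, continuity at $0$ gives $c(m_a,x) = \Lambda(a)$ and $c(t_b,x) = \Phi(b)$ for small $x$. So \eqref{cPhi} has the following consequences:
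\begin{enumerate}
\item[(A)] $\Phi(ux) = h\Phi(x)h^{-1}$, and hence $\theta(ux) = \theta(x)$, for all $x \in R$.
\item[(B)] For each $a \in R\reg$, we have $\theta(ax) = \theta(x)$ for small $x$.
\item[(C)] For each $b \in R$, the set $\menge{\theta(x+b)/\theta(x)}{x \in R}$ is finite.
\item[(D)] For each $b \in R$, we have $\theta(x+b) = \theta(x)\theta(b)$ and $\psi(x+b) = \psi(x) + \theta(x)\psi(b)$ for small $x$.
\end{enumerate}

\emph{Step 1: $c(m_a,x) \in Z$ for all $a \in R\reg$ and $x \in R$, but $\Phi(1) \notin Z$.}

As $m_a$ and $m_u$ commute, we have $c(m_a,u^kx) = h^k c(m_a,x) h^{-k}$ for all $k \geq 0$. The left-hand side takes finitely many values, so $c(m_a,x) \in Z$ by Lemma~\ref{centralizer}. If $\Phi(1) \in Z$, then $\Phi(u) = \Phi(1)$ by (A). This means that $c(t_{u-1},1) = 1$, which contradicts faithfulness.

\emph{Step 2: After conjugating $c$, the function $\psi$ is multiplicative.}

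Suppose that $Z$ is the group of translations. Comparing linear parts in the first equation of \eqref{cPhi} at $x=1$, we get $\theta(a) = \theta(1)$ for all $a \in R\reg$. Now (D), with $b=1$ and a small $x \notin \{0,-1\}$, gives $\theta(1) = \theta(1)^2$. So $\Phi(1)$ is a translation, contrary to Step~1.

Thus $Z$ is the stabilizer of a point, and after conjugating $c$, this point is $0$. Then $\Lambda(a) = m_{\sigma(a)}$ for an injective homomorphism $\sigma: Q\reg \to F\reg$. We set $\sigma(0) = 0$. Since $\Phi(1) \notin Z$, we have $\psi(1) \neq 0$. Conjugating by an element of $Z$, we arrange that $\psi(1) = 1$. By Step~1, $\Phi(a) m_{\sigma(a)} \Phi(1)^{-1}$ fixes $0$ for all $a \in R\reg$. This says that $\psi(a) = \sigma(a)$. As $\psi(0) = 0$, we have $\psi = \sigma$ on $R$. So for each $b \in R$, (D) reads
\begin{equation}
\label{almost}
  \sigma(x+b) = \sigma(x) + \theta(x)\sigma(b) \quad \text{for small } x.
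\end{equation}

\emph{Step 3: $\sigma$ is additive.}

Fix $a,b \in R\reg$ and put $\Delta = \sigma(a)+\sigma(b)-\sigma(a+b)$. For $y \in R$, let $q(y) = y(a+b+aby)$, so that
$$
  (1+ay)(1+by) = 1+q(y).
$$
The elements $ay$, $by$, $aby$ and $q(y)$ lie in $yR$. Hence \eqref{almost} and (B) show that for small $y$,
\begin{align*}
  \sigma(1+ay) &= \sigma(a)\sigma(y) + \theta(y), \\
  \sigma(1+by) &= \sigma(b)\sigma(y) + \theta(y), \\
  \sigma(a+b+aby) &= \sigma(ab)\sigma(y) + \theta(y)\sigma(a+b), \\
  \sigma(1+q(y)) &= \sigma(y)\sigma(a+b+aby) + \theta(q(y)).
\end{align*}
Since $\sigma$ is multiplicative, the product of the first two lines equals the fourth. Inserting the third line and cancelling $\sigma(ab)\sigma(y)^2$, we obtain
\begin{equation}
\label{key}
  \theta(q(y)) = \theta(y)^2 + \theta(y)\sigma(y)\Delta
\end{equation}
for all $y$ in a non-zero ideal. Fix $y \neq 0$ in this ideal, and apply \eqref{key} to $u^ky$ for $k \geq 0$. We have $q(u^ky) = u^k((a+b)y + u^kaby^2)$. So (A) gives
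$$
  \theta\big( (a+b)y + u^kaby^2 \big) = \theta(y)^2 + \sigma(u)^k \, \theta(y)\sigma(y)\Delta.
$$
By (A), $\theta(u^kaby^2)$ does not depend on $k$. So by (C), applied to the fixed element $(a+b)y$, the left-hand side takes only finitely many values. But $\sigma(u)$ has infinite order and $\theta(y)\sigma(y) \neq 0$. Therefore $\Delta = 0$. Clearing denominators, we see that $\sigma: Q \to F$ is a field embedding.

\emph{Step 4: Conclusion.}

Now \eqref{almost} with $b=1$ shows that $\theta = 1$ on an ideal $eR$, where $e \in R\reg$. Hence $\Phi(x) = t_{\sigma(x)}$ for $x \in eR$. Let $g \in G$ have linear part $a$, and suppose that $x$ and $gx$ lie in $eR$. From $g = t_{gx}m_at_x^{-1}$ we get
$$
  c(g,x) = \Phi(gx)\Lambda(a)\Phi(x)^{-1} = \sigma(g).
$$
Put $U_0 = [eR] \cap X$. These points $x$ are dense in $U_0 \cap g^{-1}U_0$, so $c(g,\chi) = \sigma(g)$ on $\cG_{U_0}$.
\end{proof}

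\begin{proof}[Proof of Theorem~\ref{main-cocycle}]
Take $U_0$, $\sigma$ and $w$ from Proposition~\ref{local}. Given $\chi \in U$, Lemma~\ref{basic}(c) provides $k \in G$ with $k\chi \in U_0$. Put
$$
  W(\chi) = c(k,\chi)^{-1} w \sigma(k).
$$
If also $k_1\chi \in U_0$, then $c(k_1,\chi) = w\sigma(k_1k^{-1})w^{-1}c(k,\chi)$. So $W(\chi)$ does not depend on $k$, and $W$ is locally constant. For $(g,\chi) \in \cG_U$, we may compute $W(g\chi)$ using $kg^{-1}$. This gives $W(g\chi) = c(g,\chi)W(\chi)\sigma(g)^{-1}$, as required.

For uniqueness, let $x \in U \cap Q$. If $g \in G_x$ has linear part $a$, then $c(g,x)$ has linear part $\sigma(a)$. This determines $\sigma$. If $W_1$ is a second solution, then $W(x)^{-1}W_1(x)$ commutes with $\sigma(G_x)$ and hence fixes $\sigma(x)$. Being locally constant in $x$, it fixes infinitely many points of $F$. So $W = W_1$ on the dense set $U \cap Q$, and thus on $U$.
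\end{proof}

\section{The quotient field}
\label{sec-field}

\begin{proposition}
\label{field}
Let $\varphi: U \to V$ be a continuous orbit equivalence between open subsets of $X$ and $X'$. There are a field isomorphism $\sigma: Q \to Q'$ and a locally constant map $W: U \to G'$ such that
\begin{align}
  \varphi(g\chi) &= W(g\chi)\sigma(g)W(\chi)^{-1}\varphi(\chi) && \text{for } (g,\chi) \in \cG_U, \label{equi} \\
  \varphi(x) &= W(x)\sigma(x) && \text{for } x \in U \cap Q. \label{points}
\end{align}
Both $\sigma$ and $W$ are determined by \eqref{points}. The field isomorphism attached to $\varphi^{-1}$ is $\sigma^{-1}$, and $\varphi(U \cap Q) = V \cap Q'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(d), the element $h$ in Definition~\ref{def-coe} is unique. Call it $c(g,\chi)$. Uniqueness shows that $c: \cG_U \to G'$ is a continuous cocycle. If $c(g,\chi) = 1$, then $g$ acts trivially near $\chi$, so $g=1$. Thus Theorem~\ref{main-cocycle} gives an embedding $\sigma: Q \to Q'$ and a map $W$ satisfying \eqref{equi}. In the same way, $\varphi^{-1}$ gives a cocycle $c'$ and an embedding $\sigma': Q' \to Q$.

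Take $y \in V \cap Q'$, and let $h \in G'_y$ have linear part $a$. Then $g = c'(h,y)$ has linear part $\sigma'(a)$ and fixes $\varphi^{-1}(y)$. So $c(g,\varphi^{-1}(y))$ has linear part $\sigma(\sigma'(a))$. But $c(g,\varphi^{-1}(y)) = h$ by the definition of the two cocycles. Hence $\sigma \circ \sigma' = \mathrm{id}$, and $\sigma$ is an isomorphism with inverse $\sigma'$.

For $x \in U \cap Q$, \eqref{equi} shows that $W(x)^{-1}\varphi(x)$ is fixed by $\sigma(G_x) = G'_{\sigma(x)}$. By Lemma~\ref{basic}(b), it equals $\sigma(x)$. This proves \eqref{points}. Applying the same to $\varphi^{-1}$, we get $\varphi(U \cap Q) = V \cap Q'$.

Finally, choose a ball $x+dR \subseteq U$ on which $W$ is constant. Then \eqref{points} gives
$$
  \sigma(r) = \frac{\varphi(x+dr)-\varphi(x)}{\varphi(x+d)-\varphi(x)} \qquad (r \in R).
$$
So \eqref{points} determines $\sigma$, and then also the locally constant map $W$.
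\end{proof}

\section{The ring}
\label{sec-ring}

We now show that if the orbit equivalence extends beyond $X$, then $\sigma$ identifies the two rings. The first lemma produces points of $\Omega$ whose entire orbit under translations stays close to $X$.

\begin{lemma}
\label{close}
Let $A \subseteq R$ be an infinite subring, $e \in R\reg$, and $N$ a compact open set with $Y \subseteq N \subseteq \Omega$. There is $0 \neq n \in A$ such that $\chi_{x+aneR} \in N$ for all $x \in R$ and $0 \neq a \in A$.
\end{lemma}

\begin{proof}
There are balls $B_1, \dotsc, B_r$ such that, for $\chi \in \Omega$, membership in $N$ depends only on which $B_i$ belong to $\chi$. Call $i$ \emph{good} if $T(B_i) \cap Ae \neq \{0\}$. Taking a product, we find $0 \neq n \in A$ with $ne \in T(B_i)$ for all good $i$.

Let $B = x+aneR$. If $i$ is good, then $B_i$ contains $B$ or is disjoint from it. If $i$ is not good, then $B_i$ contains at most one point of the infinite set $x+aneA \subseteq B$. Choose $y \in x+aneA$ outside all $B_i$ of the second kind. Then for every $i$, we have $y \in B_i$ if and only if $B \subseteq B_i$. Since $\chi_y \in Y \subseteq N$, it follows that $\chi_B \in N$.
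\end{proof}

The second lemma shows how the module structure is reflected in the dynamics.

\begin{lemma}
\label{return}
Let $\chi \in \Omega_\infty$ and let $(b_k)_k$ be a sequence in $Q$. Then $t_{b_k}\chi \to \chi$ if and only if for every $B \in \chi$, we have $b_k \in T(B)$ for all large $k$. In particular, $t_{b_k}\chi \to \chi$ implies $t_{rb_k}\chi \to \chi$ for every $r \in R$.
\end{lemma}

\begin{proof}
Suppose that $t_{b_k}\chi \to \chi$ and $B \in \chi$. For large $k$, both $B$ and $B-b_k$ belong to $\chi$. By Lemma~\ref{basic}(a) they intersect, so $b_k \in T(B)$.

Conversely, assume the condition, and let $B$ be any ball. If no additive translate of $B$ belongs to $\chi$, then $B$ belongs neither to $\chi$ nor to any $t_{b_k}\chi$. Otherwise $B-b_k = B$ for large $k$, so that $B \in t_{b_k}\chi$ if and only if $B \in \chi$. Hence $t_{b_k}\chi \to \chi$. The last assertion holds because each $T(B)$ is an $R$-module.
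\end{proof}

\begin{theorem}
\label{ring}
Let $\varphi: U \to V$ be a continuous orbit equivalence between open subsets of $\Omega_\infty$ and $\Omega'_\infty$ which meet $X$ and $X'$, respectively. Let $\sigma: Q \to Q'$ be the field isomorphism obtained from Lemma~\ref{boundary} and Proposition~\ref{field}. Then $\sigma(R) = S$.
\end{theorem}

\begin{proof}
Use $\sigma$ to identify $Q'$ with $Q$ and $G'$ with $G$. By symmetry, it suffices to prove that $S \subseteq R$.

By Lemma~\ref{basic}(c), there is $g_0 \in G$ such that $g_0\Omega \subseteq U$ and $W$ has a constant value $w$ on $g_0Y$. Replace $\varphi$ by the map $\chi \mapsto g_0^{-1}w^{-1}\varphi(g_0\chi)$ on $\Omega$. This is a continuous orbit equivalence onto its image. By \eqref{equi}, it satisfies
\begin{equation}
\label{near}
  \varphi(p\chi) = p\varphi(\chi)
\end{equation}
for all $p \in P$ and $\chi \in Y$. For such $p$ and $\chi$, the element $h$ from Definition~\ref{def-coe} agrees with $p$ on a non-empty open subset of $X'$, so $h = p$. Hence for each $p \in P$, equation \eqref{near} holds on a neighbourhood of $Y$ in $\Omega$. This neighbourhood depends on $p$, so we will use only three elements of $P$.

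Let $s \in S$, and write $s = f/e$ with $f \in R$ and $e \in R\reg$. In characteristic zero, put $u=1$. In positive characteristic, let $u \in R\reg$ be a non-unit; it is transcendental over the prime field. In both cases the subring $A$ generated by $1$ and $u$ is infinite. Let $v$ be either $u$ or $u+1$. We claim that
\begin{equation}
\label{claim}
  v^k s \in R \quad \text{for all large } k.
\end{equation}
Since $u^k$ and $(u+1)^k$ generate the unit ideal of $R$, this implies $s \in R$.

Choose a compact open set $N$ with $Y \subseteq N \subseteq \Omega$ on which \eqref{near} holds for $p = t_e$, $t_f$ and $m_v$. Take $n \in A$ from Lemma~\ref{close}, with $n > 0$ in characteristic zero. In both cases, $n$ is a polynomial in $v$ with non-negative integer coefficients. The sets $\chi_{v^kneR}$ increase with $k$, so they converge to
$$
  \xi = \bigcup_{k \geq 0} \chi_{v^kneR} \in \Omega.
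$$
We have $m_v\xi = \xi$. By Lemma~\ref{close}, the set $\menge{t_x\xi}{x \in R}$ is contained in the closed set $N$. It is invariant under $t_e$, $t_f$ and $m_v$. Put $\eta = \varphi(\xi)$. By induction on word length, $\varphi(p\xi) = p\eta$ for all $p$ in the monoid generated by these three elements. In particular, $m_v\eta = \eta$.

If $a = a_0 + a_1v + \dotsb + a_jv^j$ with non-negative integers $a_i$, then
$$
  t_{ae}m_v^j = t_e^{a_0} m_v t_e^{a_1} m_v \dotsm m_v t_e^{a_j}
$$
lies in this monoid, and so does $t_{af}m_v^j$. We apply this to $a = v^kn$ and use that $m_v$ fixes $\xi$ and $\eta$. The result is
$$
  \varphi(t_{v^kne}\xi) = t_{v^kne}\eta, \qquad \varphi(t_{v^knf}\xi) = t_{v^knf}\eta \qquad (k \geq 0).
$$
Lemma~\ref{return} and the definition of $\xi$ show that $t_{v^kne}\xi \to \xi$. Hence $t_{v^kne}\eta \to \eta$. Now we apply Lemma~\ref{return} to the ring $S$. As $f = se$, it gives $t_{v^knf}\eta \to \eta$. Since $\varphi$ is a homeomorphism onto its image, $t_{v^knf}\xi \to \xi$. The ball $neR$ belongs to $\xi$, so Lemma~\ref{return} yields $v^knf \in neR$ for all large $k$. This is \eqref{claim}.
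\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (i) implies (ii), and (ii) implies (iii). Let $\Psi$ be as in (iii). By \eqref{corner}, it induces a homeomorphism $\Omega \times \Nz \to \Omega' \times \Nz$. By continuity at $(0,1)$, there is $d \in R\reg$ such that $[dR] \times \{1\}$ is mapped onto $V \times \{j\}$, for some $j$ and some compact open $V \subseteq \Omega'$. So $\Psi$ restricts to an isomorphism between the corners defined by $1_{[dR]}$ and $1_V$ which maps $C([dR])$ onto $C(V)$. Lemma~\ref{iso-coe} gives a continuous orbit equivalence $[dR] \to V$.

The projection $1_{[dR]}$ is equivalent to the unit, hence full. So $1_V$ is full as well, and its image in $\fA[S]$ is non-zero. This means that $V$ meets $X'$. Now Theorem~\ref{ring} shows that $R \cong S$.
\end{proof}

\section{Ring C*-algebras and topological full groups}
\label{sec-full}

Let $\cC(R)$ be the smallest family of subsets of $Q$ which contains all balls and is closed under finite unions, intersections and differences. The map $K \mapsto K \cap Q$ is a bijection from the compact open subsets of $X$ onto $\cC(R)$. Following \cite{Li}, let $\cI(R \subseteq Q)$ be the set of finite intersections of non-zero principal fractional ideals.

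We use Neumann's lemma \cite{Neu}: a group is never a union of finitely many cosets of subgroups of infinite index.

\begin{lemma}
\label{subgroup}
If a subgroup $L$ of $Q$ belongs to $\cC(R)$, then $L$ contains some $J \in \cI(R \subseteq Q)$ as a subgroup of finite index.
\end{lemma}

\begin{proof}
There are balls $B_1, \dotsc, B_r$ covering $L$ such that membership of $x \in Q$ in $L$ depends only on which $B_i$ contain $x$. Call $i$ \emph{large} if $T(B_i) \cap L$ has finite index in $L$. By Neumann's lemma, some $i$ is large. Let $J$ be the intersection of the $T(B_i)$ over all large $i$. Then $J \cap L$ has finite index in $L$, and it remains to show that $J \subseteq L$.

Let $z \in J$. By Neumann's lemma again, there is $x \in L$ which lies neither in $B_i$ nor in $B_i - z$ for any $i$ that is not large. Then $x$ and $x+z$ lie in exactly the same balls $B_i$. So $x+z \in L$, and $z \in L$.
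\end{proof}

\begin{proposition}
\label{boundary-ring}
In the situation of Proposition~\ref{field}, $\sigma$ maps $\cC(R)$ onto $\cC(S)$. If each of $R$ and $S$ is a Krull ring or contains an infinite field, then $\sigma(R) = S$.
\end{proposition}

\begin{proof}
Identify $Q'$ with $Q$ via $\sigma$. Choose a ball $B$ for $R$ such that $[B] \cap X \subseteq U$ and $W$ has a constant value $w$ on $[B] \cap X$. By Proposition~\ref{field}, $wB$ is the intersection of $Q$ with the compact open set $\varphi([B] \cap X)$. So $wB \in \cC(S)$. Since $\cC(S)$ is $G$-invariant, we get $\cC(R) \subseteq \cC(S)$, and equality follows by symmetry.

For the second assertion, it suffices by symmetry to show that $S \subseteq R$. As $R \in \cC(S)$, Lemma~\ref{subgroup} gives $J \in \cI(S \subseteq Q)$ which is a subgroup of finite index in $R$. Note that $SJ \subseteq J \subseteq R$.

Suppose that $R$ is a Krull ring. Then $R$ is an intersection of discrete valuation rings of $Q$. For $s \in S$ and $0 \neq z \in J$, we have $s^kz \in R$ for all $k$. So each of these valuations is non-negative on $s$, and $s \in R$.

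Suppose that $R$ contains an infinite field. As $J \in \cC(S) = \cC(R)$, Lemma~\ref{subgroup} gives $I \in \cI(R \subseteq Q)$ of finite index in $J$. Then $R/I$ is a finite vector space over an infinite field. So $I = J = R$, and $S \subseteq SJ \subseteq R$.
\end{proof}

Let $\bF(R)$ be the group of those permutations $\gamma$ of $R$ for which $R$ has a finite partition into sets from $\cC(R)$, on each of which $\gamma$ agrees with an element of $G$. Extension by continuity identifies $\bF(R)$ with the group of homeomorphisms of $Y$ which are locally given by elements of $G$. This is the topological full group of $\cG_Y$. The passage from full groups to orbit equivalence is well known (compare \cite{Mat}). To avoid countability assumptions, we go back to Rubin's theorem.

\begin{theorem*}[Rubin \cite{Rub}; see also \cite{BEM}]
For $i=1,2$, let $\Gamma_i$ be a group of homeomorphisms of a locally compact Hausdorff space $Y_i$ without isolated points. Assume that for every open $O \subseteq Y_i$ and every $\chi \in O$, the orbit of $\chi$ under the elements of $\Gamma_i$ supported in $O$ is dense in a neighbourhood of $\chi$. Then every isomorphism $\Gamma_1 \to \Gamma_2$ is conjugation by a unique homeomorphism $Y_1 \to Y_2$.
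\end{theorem*}

\begin{lemma}
\label{spatial}
Every isomorphism between $\bF(R)$ and $\bF(S)$, or between their commutator subgroups, is conjugation by a unique homeomorphism $Y \to Y'$. This homeomorphism is a continuous orbit equivalence.
\end{lemma}

\begin{proof}
Let $\chi$ and $g\chi$ be distinct points of an open set $O \subseteq Y$. By Lemma~\ref{basic}(c),(d), there is a third point $g_1\chi \in O$. Choose a compact open neighbourhood $K$ of $\chi$ such that $K$, $gK$ and $g_1K$ are disjoint subsets of $O$. Permuting these three sets gives a copy of the symmetric group on three letters in $\bF(R)$. One of its $3$-cycles agrees with $g$ near $\chi$. It is a commutator and is supported in $O$. Since $G\chi \cap O$ is dense in $O$, Rubin's theorem applies to $\bF(R)$ and to its commutator subgroup, and likewise for $S$.

Moreover, for every $(g,\chi) \in \cG_Y$, some element of the commutator subgroup agrees with $g$ near $\chi$. We have just seen this if $g\chi \neq \chi$. If $g\chi = \chi$, we write $g = (gg_1^{-1})g_1$ with $\chi \neq g_1\chi \in Y$. As the elements of $\bF(S)$ are locally given by $G'$, the conjugating homeomorphism has the property in Definition~\ref{def-coe}. By symmetry, so does its inverse.
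\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-full}]
Clearly (i) implies the other conditions. An isomorphism as in (ii), (iii) or (iv) gives a continuous orbit equivalence $\varphi: Y \to Y'$, by \eqref{corner2} and Lemma~\ref{iso-coe}, or by Lemma~\ref{spatial}. Proposition~\ref{field} provides a field isomorphism $\sigma: Q \to Q'$. This proves the last statement of the theorem.

Under the assumptions on $R$ and $S$, Proposition~\ref{boundary-ring} shows that $\sigma(R) = S$, so (i) holds. By Proposition~\ref{field}, $\varphi$ restricts to a bijection $R \to S$, the permutation $\gamma = \varphi \circ \sigma^{-1}$ lies in $\bF(S)$, and the decomposition $\varphi = \gamma \circ \sigma$ is unique. Conversely, every bijection $\gamma \circ \sigma$ conjugates $\bF(R)$ onto $\bF(S)$. For $R=S$, we obtain $\Aut(\bF(R)) \cong \bF(R) \rtimes \Aut(R)$, where the first factor consists of the inner automorphisms.
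\end{proof}

\section{K-theory}
\label{sec-K}

We deduce Theorem~\ref{main-K} from the following result.

\begin{theorem*}[{\cite[Theorem~1.4]{Li}}]
Let $R$ be a countable integral domain which is not a field and contains an infinite field. Then $C^*_\lambda(R \rtimes R\reg)$ is a unital UCT Kirchberg algebra, and
$$
  K_*(C^*_\lambda(R \rtimes R\reg)) \cong \bigoplus_{[I] \in Q\reg \backslash \cI(R \subseteq Q)} K_*(C^*(I \rtimes Q\reg_I)),
$$
where $Q\reg_I = \menge{a \in Q\reg}{aI = I}$. The class of the unit corresponds to the class of the unit in the summand for $I=R$.
\end{theorem*}

In our situation, multiplication by a rational prime kills the contribution of $I$. The same mechanism appears in the computations for number fields in \cite{CL} and \cite{LL}.

\begin{lemma}
\label{K-lemma}
Let $Q$ be a finitely generated field of characteristic zero, $\Gamma$ a group with $\Qz\reg \subseteq \Gamma \subseteq Q\reg$, and $I$ a $\Gamma$-invariant additive subgroup of $Q$. Then $K_0(C^*(I \rtimes \Gamma))$ and $K_1(C^*(I \rtimes \Gamma))$ are free abelian of countably infinite rank.
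\end{lemma}

\begin{proof}
The algebraic closure $k$ of $\Qz$ in $Q$ is a number field, so $k\reg$ is the product of a finite group and a free abelian group. The group $Q\reg/k\reg$ is free abelian, since it embeds into the divisor group of a normal projective model of $Q$. Hence the torsion subgroup $\mu$ of $\Gamma$ is finite, and $\Gamma/\mu$ is free abelian of countably infinite rank. Let $\ell$ be a prime number which is unramified in $k$. It is not a proper power modulo roots of unity. So $\Gamma = \mu \times \ell^{\Zz} \times \Gamma_1$ with $\Gamma_1$ free abelian.

Both K-groups of $C^*(\Gamma)$ are free abelian of countably infinite rank. The kernel of $C^*(I \rtimes \Gamma) \to C^*(\Gamma)$ is $C_0(\widehat I \setminus \{0\}) \rtimes \Gamma$, and it suffices to show that its K-theory vanishes. By the Pimsner--Voiculescu sequence and continuity of K-theory, we may replace $\Gamma$ by $\mu \times \ell^{\Zz}$. As $I$ is a vector space over $\Qz(\mu)$, continuity also allows us to assume that $I$ is finite-dimensional.

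Then $\widehat I$ is a projective limit of tori of fixed dimension. The compactly supported \v{C}ech cohomology $H^j_c(\widehat I \setminus \{0\};\Zz)$ is $0$ for $j=0$ and $\bigwedge^j_{\Qz} I$ for $j \geq 1$. The group $\mu$ acts freely on $\widehat I \setminus \{0\}$, because $1-\zeta$ is invertible on $I$ for $1 \neq \zeta \in \mu$. Let $M$ be the quotient space. The cohomology groups above are uniquely divisible, so the Cartan--Leray spectral sequence collapses. It gives $H^0_c(M;\Zz) = 0$ and
$$
  H^j_c(M;\Zz) = \Big( \textstyle\bigwedge^j_{\Qz} I \Big)^{\mu} \qquad (j \geq 1).
$$
On this rational vector space, $\ell$ acts as multiplication by $\ell^j$. So $\mathrm{id} - \ell^*$ is invertible on $H^*_c(M;\Zz)$. Since $M$ is finite-dimensional, the Atiyah--Hirzebruch spectral sequence shows that $\mathrm{id} - \ell^*$ is invertible on $K^*(M) \cong K_*(C_0(\widehat I \setminus \{0\}) \rtimes \mu)$. The Pimsner--Voiculescu sequence for $\ell^{\Zz}$ now gives the required vanishing.
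\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-K}]
As $\Qz \subseteq R$, we have $\Qz\reg \subseteq Q\reg_I$ for every $I \in \cI(R \subseteq Q)$. By Li's formula and Lemma~\ref{K-lemma}, both K-groups of $C^*_\lambda(R \rtimes R\reg)$ are free abelian of countably infinite rank. The trivial representation of $R \rtimes Q\reg_R$ gives a homomorphism from $K_0$ to $\Zz$ which sends the class of the unit to $1$. So this class is part of a basis. The triple $(K_0,[1],K_1)$ is therefore independent of $R$. By the Kirchberg--Phillips theorem \cite[Chapter~8]{Ror}, so is the C*-algebra.

Lemma~\ref{close}, with $A = \Qz$, $e=1$ and $x=0$, shows that $\chi_R$ lies in every compact open neighbourhood of $Y$ in $\Omega$. So $\chi_R \in X$, and hence $X = \Omega_\infty$. By \eqref{corner} and \eqref{corner2}, our pair is the Cartan pair $(\fA[R],\fD[R])$.
\end{proof}

\section{Integral domains with the same topological full group}
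\label{sec-example}

Consider $R = \Zz[i\sqrt 3]$, the ring used in \cite[\S~7]{Li} to show that independence can fail, and its integral closure $S = \Zz[(1+i\sqrt 3)/2]$. These rings are not isomorphic, as only $S$ is integrally closed.

\begin{proposition}
We have $(\fA[R],\fD[R]) \cong (\fA[S],\fD[S])$ and $\bF(R) \cong \bF(S)$.
\end{proposition}

\begin{proof}
The ring $S$ is a union of two cosets of $R$, and $R$ is the disjoint union of $2S$ and $1+2S$. Hence $\cC(R) = \cC(S)$. So the two crossed products from \eqref{corner2} coincide as algebras of operators on $\ell^2 Q$, and so do their commutative subalgebras. Splitting $2S$ into three cosets of $2i\sqrt 3 S$, we write $R$ as a disjoint union of four balls for $S$. Likewise, $S$ is the disjoint union of the four cosets of $2S$. Mapping the former four balls affinely onto the latter, we obtain a bijection $R \to S$ which conjugates $\bF(R)$ onto $\bF(S)$. The associated partial isometry lies in the common crossed product and conjugates $(\fA[R],\fD[R])$ onto $(\fA[S],\fD[S])$.
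\end{proof}

By Theorem~\ref{main}, the pairs $(C^*_\lambda,D_\lambda)$ of these two rings are not even stably isomorphic. So Theorem~\ref{main} cannot be obtained from the quotient $\fA[R]$ alone, and the points outside $X$ used in \S~\ref{sec-ring} are really needed.

\begin{thebibliography}{99}

\bibitem{AS} R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free actions and ideals in discrete C*-dynamical systems}, Proc. Edinburgh Math. Soc. 37 (1994), 119--124.

\bibitem{BEM} J. Belk, L. Elliott and F. Matucci, \emph{A short proof of Rubin's theorem}, arXiv:2203.05930.

\bibitem{BL} C. Bruce and X. Li, \emph{Algebraic actions II. Groupoid rigidity}, arXiv:2301.04459.

\bibitem{BT} C. Bruce and T. Takeishi, \emph{Every countable group is the outer automorphism group of a topological full group}, arXiv:2612.03189.

\bibitem{CDL} J. Cuntz, C. Deninger and M. Laca, \emph{C*-algebras of Toeplitz type associated with algebraic number fields}, Math. Ann. 355 (2013), 1383--1423.

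\bibitem{CL} J. Cuntz and X. Li, \emph{C*-algebras associated with integral domains and crossed products by actions on adele spaces}, J. Noncommut. Geom. 5 (2011), 1--37.

\bibitem{LiRing} X. Li, \emph{Ring C*-algebras}, Math. Ann. 348 (2010), 859--898.

\bibitem{LiK1} X. Li, \emph{On K-theoretic invariants of semigroup C*-algebras attached to number fields}, Adv. Math. 264 (2014), 371--395.

\bibitem{LiK2} X. Li, \emph{On K-theoretic invariants of semigroup C*-algebras attached to number fields, Part II}, Adv. Math. 291 (2016), 1--11.

\bibitem{Li} X. Li, \emph{Semigroup C*-algebras of $ax+b$-semigroups}, arXiv:1306.5553.

\bibitem{LiCOE} X. Li, \emph{Continuous orbit equivalence rigidity}, Ergodic Theory Dynam. Systems 38 (2018), 1543--1563.

\bibitem{LL} X. Li and W. L\"uck, \emph{K-theory for ring C*-algebras: the case of number fields with higher roots of unity}, J. Topol. Anal. 4 (2012), 449--479.

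\bibitem{Mat} H. Matui, \emph{Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. 705 (2015), 35--84.

\bibitem{Neu} B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{Ren} J. Renault, \emph{Cartan subalgebras in C*-algebras}, Irish Math. Soc. Bull. 61 (2008), 29--63.

\bibitem{Ror} M. R{\o}rdam, \emph{Classification of nuclear, simple C*-algebras}, Encyclopaedia Math. Sci. 126, Springer, Berlin, 2002, 1--145.

\bibitem{Rub} M. Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. 312 (1989), 487--538.

\end{thebibliography}

\end{document}
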